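\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CS}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\tO}{\tilde{\mathscr O}}
\newcommand{\sS}{\mathscr S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sU}{\mathscr U}
\newcommand{\zz}{\mathfrak z}
\newcommand{\hK}{\widehat K}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
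\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[A short proof of the Pirogov-Sinai estimates]
{Partition function zeros at first-order phase transitions:
A short proof of the Pirogov-Sinai estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup, Borgs, Chayes and Koteck\'y constructed complex metastable free
energies for lattice models obeying a Peierls condition, and used them to
approximate the periodic partition function with exponentially small error.
We give a shorter proof of their two main theorems, at full strength.
Stable and unstable phases, on $\Z^d$ and on the torus, are all controlled by
one inequality for the deletion of a single site. Regularity in the complex
parameter then follows from the Schwarz lemma. There is no division into small
and large contours, and no derivative is carried through an induction.
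\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The zeros of a periodic partition function near a first-order transition were
located in \cite{BBCKK} under two hypotheses. The first asks for smooth
metastable free energies. The second asks that the partition function be close
to a sum of analytic terms, one for each almost stable phase. Biskup, Borgs,
Chayes and Koteck\'y \cite{BBCK} verified both hypotheses for finite-range
models that obey a Peierls condition. Their results, Theorems~A and~B below,
are the subject of this paper.

The proof in \cite{BBCK} uses Pirogov-Sinai theory \cite{PS} in the inductive
form developed in \cite{KP1,Z,BI,BK}; see \cite[Chapter~7]{FV} for a textbook
account. Two tasks make it long. One is to bound the partition function of an
unstable phase. Following Zahradn\'\i k \cite{Z}, this is done by separating
small contours from large ones, resumming the former, and dominating the
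latter by an auxiliary polymer model. The other task is to differentiate the
free energies. For this the contour weights are truncated smoothly, and two
derivatives are carried through two further inductions.

We do both differently. The contour weights are simply capped in modulus. The
ratio of the true partition function to the capped one then satisfies a
difference inequality, which is proved by deleting one site
(Lemma~\ref{lem:key}). The resulting estimates hold at each parameter value
separately and involve no derivatives. The Schwarz lemma turns them into
analyticity on small discs (Lemma~\ref{lem:disc}), and the free energies are
smoothed only at the very end. The one result from statistical mechanics that
we quote is the convergence criterion for cluster expansions \cite{KP2}.

The rest of this section defines the models. Section~\ref{sec2} states the
results and discusses the sources of the method. Section~\ref{sec3} sets up
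contours, Section~\ref{sec4} proves the two lemmas just mentioned, and
Section~\ref{sec5} deduces the theorems.

\subsection{Models of interest}
Let $d\ge2$, let $\CS$ be a finite set of spins, and let $R\ge1$. The diameter
of a set of sites is the number of sites along an edge of the smallest cubic
box containing it. An interaction is a translation-invariant family of complex
potentials $\Phi_A(\sigma)$, $\sigma\in\CS^{\Z^d}$, where $\Phi_A$ depends only
on the spins in $A$ and vanishes if $\diam A>R+1$. The potentials depend on a
parameter $z$ in a domain $\tO\subset\C$. We write $\varphi_A=e^{-\Phi_A}$.

The letter $\Lambda$ denotes a finite set of sites, and $\partial\Lambda$ is
the set of sites outside $\Lambda$ with a neighbor in $\Lambda$. Connectedness
always refers to nearest neighbors.

\subsection{Ground states, excitations and torus partition function}
Let $\T_L=\Z^d/(L\Z)^d$, where $L\ge2R+1$ throughout. A \emph{cube} is a set
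$C_x=x+\{-R,\dots,R\}^d$ in $\Z^d$ or $\T_L$. It is \emph{bad} for $\sigma$ if
$\sigma$ is not constant on it. Let $B(\sigma)$ be the union of the bad cubes
and let $\sigma^m$ be the configuration identically equal to $m$. For finite
$B(\sigma)$ put
\begin{equation}\label{energies}
e_m=\sum_{A\ni0}\frac{\Phi_A(\sigma^m)}{|A|},\qquad
E(\sigma)=\sum_{x\in B(\sigma)}\sum_{A\ni x}\frac{\Phi_A(\sigma)}{|A|},
\end{equation}
and set $\theta_m=e^{-e_m}$, $\rho(\sigma)=e^{-E(\sigma)}$ and
$\theta=\max_m|\theta_m|$. The periodic partition function is
\[
Z_L^\per=\sum_{\sigma\in\CS^{\T_L}}\ \prod_{A\subset\T_L}\varphi_A(\sigma).
\]
Finally, let $\mathfrak G$ be a group of permutations of $\CS$ that preserves
$\theta_m$ and $\rho$ for all $z$. Its set of orbits is $\RR$, and $q_m$ is the
size of the orbit $m\in\RR$.

\section{Assumptions and results}\label{sec2}

\subsection{Assumptions}
Let $\sL_\alpha(m)=\{z\in\tO\colon|\theta_m(z)|\ge e^{-\alpha}\theta(z)\}$.
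(The exponent is printed as $+\alpha$ in the arXiv version of \cite{BBCK}, but
is used there with the sign given here.)

\medskip\noindent\textbf{Assumption C.}
The following hold in $\tO$, with constants $\alpha,M,\tau>0$.
\begin{enumerate}
\item[(0)] Every $\varphi_A(\sigma)$ is holomorphic in $z$.
\item[(1)] $|\partial_z\theta_m|\le M\theta$ for all $m$, and $\inf\theta>0$.
\item[(2)] If $B(\sigma)$ is finite, then
$|\partial_z^\ell\rho(\sigma)|\le
(M|B(\sigma)|)^\ell(e^{-\tau}\theta)^{|B(\sigma)|}$ for $\ell=0,1$.
\item[(3)] Let $v_m=\partial_z\theta_m/\theta_m$. For distinct $m,k\in\RR$ we
have $|v_m-v_k|\ge\alpha$ on $\sL_\alpha(m)\cap\sL_\alpha(k)$.
\item[(4)] If $\QQ\subset\RR$ and $|\QQ|\ge3$, then on
$\bigcap_{m\in\QQ}\sL_\alpha(m)$ each $v_m$, $m\in\QQ$, is at distance at least
$\alpha$ from the convex hull of the others.
\end{enumerate}

\begin{remark}
In \cite{BBCK}, bounds on second derivatives are also assumed in (1) and (2).
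We do not need them. As there, the $\varphi_A$ may vanish, and (2) is applied
on $\T_L$ as well as on $\Z^d$. On $\T_L$ we use only $\ell=0$, which for
finite potentials follows from the bound on $\Z^d$: repeat the configuration
periodically in a box of side $NL$, make it constant outside, take $N^d$-th
roots in (2), and let $N\to\infty$.
\end{remark}

\subsection{Main results}

\begin{thmA}
There is $\tau_0=\tau_0(M,\alpha,|\CS|,d)$ such that Assumption~C with
$\tau\ge\tau_0$ implies the existence of functions $\zeta_m\colon\tO\to\C$,
$m\in\RR$, with the following properties. Write $\zeta=\max_m|\zeta_m|$ and
$\sS_m=\{z\in\tO\colon|\zeta_m(z)|=\zeta(z)\}$.
\begin{enumerate}
\item $\zeta_m=\theta_me^{s_m}$ with $|s_m|\le e^{-\tau/2}$. Hence
$\inf\zeta>0$.
\item $\zeta_m$ is $C^\infty$ in the real and imaginary parts of $z$, and
$\partial_{\bar z}\zeta_m=0$ on $\sS_m$. Hence $\zeta_m$ is analytic in the
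interior of $\sS_m$.
\item For $m\ne k$ we have
$|\partial_z\zeta_m/\zeta_m-\partial_z\zeta_k/\zeta_k|\ge\alpha-2e^{-\tau/2}$
on $\sS_m\cap\sS_k$.
\item If $|\QQ|\ge3$, then on $\bigcap_{m\in\QQ}\sS_m$ the points
$\partial_z\zeta_m/\zeta_m$, $m\in\QQ$, are the vertices of a strictly convex
polygon.
\end{enumerate}
\end{thmA}

Now let $\epsilon>0$ and let $\OO\subset\tO$ be a domain such that the disc of
radius $\epsilon$ about each of its points lies in $\tO$. Put
\[
\sS_\delta(m)=\{z\in\OO\colon|\zeta_m(z)|>e^{-\delta}\zeta(z)\},\qquad
\sU_\delta(\QQ)=\bigcap_{m\in\QQ}\sS_\delta(m)\setminus
\bigcup_{k\notin\QQ}\overline{\sS_{\delta/2}(k)} .
\]

\begin{thmB}
Let Assumption~C hold with $\tau\ge\tau_0$ and put $\kappa=\tau/4$. There are
$M_0=M_0(M,\epsilon)$ and $L_0=L_0(d,M,\tau,\epsilon)$, and for $L\ge L_0$
functions $\zeta_m^{(L)}\colon\sS_{\kappa/L}(m)\to\C$, $m\in\RR$, with the
following properties.
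\begin{enumerate}
\item $Z_L^\per$ is analytic in $\tO$.
\item $\zeta_m^{(L)}$ is analytic and nowhere zero, and
$f=\log(\zeta_m^{(L)}/\zeta_m)$ satisfies
\[
|f|\le e^{-\tau L/8},\qquad
|\partial_zf|+|\partial_{\bar z}f|\le e^{-\tau L/8}.
\]
\item $|\partial_z^\ell\zeta_m^{(L)}/\zeta_m^{(L)}|\le(\ell!)^2M_0^\ell$ for all
$\ell\ge1$. For $m\ne k$, on $\sS_{\kappa/L}(m)\cap\sS_{\kappa/L}(k)$,
\[
\bigl|\partial_z\zeta_m^{(L)}/\zeta_m^{(L)}
-\partial_z\zeta_k^{(L)}/\zeta_k^{(L)}\bigr|\ge\alpha-2e^{-\tau/2}.
\]
\item For $\QQ\subset\RR$ let
$\varXi_{\QQ,L}=Z_L^\per-\sum_{m\in\QQ}q_m[\zeta_m^{(L)}]^{L^d}$. For all
$\ell\ge0$, on $\sU_{\kappa/L}(\QQ)$,
\[
|\partial_z^\ell\varXi_{\QQ,L}|\le
\ell!\,L^{d\ell}\,\zeta^{L^d}\Bigl(\sum_{m\in\RR}q_m\Bigr)e^{-\tau L/16}.
\]
\end{enumerate}
\end{thmB}

\subsection{Discussion}
These statements contain Theorems~A and~B of \cite{BBCK}. There $\zeta_m$ is
only $C^2$, and part~(4) of Theorem~B has $(C_0L^d)^{\ell+1}$ in place of
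$L^{d\ell}$. The last step of the proof in the arXiv version of \cite{BBCK}
gives the factor $e^{-\tau L^{d-1}/32}$. We obtain the stated factor
$e^{-\tau L/16}$ for $d=2$ as well.

Much of the framework is borrowed. The contours, the decomposition of
$Z_L^\per$, the analyticity of the weights and the use of sites as extra
polymers follow \cite{BBCK}, which builds on \cite{BI,BK}. Ratio weights go back
to \cite{KP1}, and truncated free energies and their gaps to \cite{Z}. Cutting
a weight off at a prescribed value is familiar for positive weights; see, e.g.,
\cite{PT}. Induction by deleting a site or a polymer is a classical way to
study polymer gases \cite{GK,D}. The plaquette argument in Lemma~\ref{lem:rep}
is the cycle-space idea of Tim\'ar \cite{T}, applied to contours in \cite{CHP}.
Discs of analyticity that shrink with the size of a contour appear in
\cite{I,FP} and in \cite[Section~5]{BBCK}, and the cutoffs of
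Section~\ref{sec5} are of the usual Whitney type.

What appears to be new is Lemma~\ref{lem:key}, together with the observation
that Lemma~\ref{lem:disc} needs no differentiability of the truncation. The
first replaces the four-part induction of \cite[Theorem~4.2]{BBCK} and its
repetition on the torus. The second replaces the derivative estimates of
\cite[Section~4.3]{BBCK}.

\section{Contour models and cluster expansion}\label{sec3}

\subsection{Contours}
A bond is \emph{broken} if its two ends carry different spins, so a cube is bad
exactly when it contains a broken bond. Join two bad cubes if they share a
site, and call the union of each resulting class a \emph{piece} of $\sigma$.
The pieces are connected and partition $B(\sigma)$. Every broken bond lies in a
piece, and so does every cube containing it.

For a finite connected $P\subset\Z^d$, the \emph{exterior} of $P$ is the
infinite component of $\Z^d\setminus P$. Its complement $V(P)$, the
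\emph{volume} of $P$, is connected and has the same diameter as $P$.

\begin{lemma}\label{lem:nest}
If $P,P'$ are disjoint finite connected sets, then $V(P)\cap V(P')=\emptyset$,
or $V(P')\subset V(P)\setminus P$, or $V(P)\subset V(P')\setminus P'$.
\end{lemma}

\begin{proof}
Suppose $P'$ lies in a finite component $D$ of $\Z^d\setminus P$. Then
$\Z^d\setminus D$ is connected, infinite and disjoint from $P'$, so
$V(P')\subset D$. By symmetry, the remaining case is that each set lies in the
exterior of the other. Then the connected set $V(P)$ avoids $P'$ and meets the
exterior of $P'$, so it lies in that exterior.
\end{proof}

A \emph{contour} is a configuration $Y$ on $\Z^d$ with exactly one piece, which
is finite. This piece is $\supp Y$, and $|Y|$, $\diam Y$, $V(Y)$ denote its
size, diameter and volume. Put $\Int Y=V(Y)\setminus\supp Y$ and
$\Int_kY=\{x\in\Int Y\colon Y_x=k\}$. Since $Y$ is constant on each component
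of $\Z^d\setminus\supp Y$, we have $\partial\Int_kY\subset\supp Y$. We call $Y$
an \emph{$m$-contour} if it equals $m$ on the exterior. Every lattice line
meeting $V(Y)$ meets $\supp Y$, and therefore
\begin{equation}\label{iso}
3\le\diam Y\le|Y|,\qquad |V(Y)|\le|Y|\diam Y .
\end{equation}

A connected subset of $\T_L$ is \emph{small} if its diameter is less than
$L/2$. Small sets lift to $\Z^d$, which defines their volumes, and
Lemma~\ref{lem:nest} holds for them: if the volumes meet, choose lifts whose
volumes meet. A connected set that is not small and avoids a small set $P$ also
avoids $V(P)$. The contours on $\T_L$ are the projections of the contours of
diameter less than $L/2$, extended by their exterior spin. They inherit all
weights from $\Z^d$.

\subsection{Partition functions}
Choose a set $A_i\ni0$ from each translation class of sets of diameter at most
$R+1$, and put $F_x(\sigma)=\prod_i\varphi_{x+A_i}(\sigma)$. This depends only
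on the spins in $C_x$. We have
\begin{equation}\label{site}
Z_L^\per=\sum_\sigma\prod_{x\in\T_L}F_x(\sigma),\qquad
\theta_m=F_0(\sigma^m),\qquad
\rho(\sigma)=\prod_{x\in B(\sigma)}F_x(\sigma).
\end{equation}
Only the last formula needs comment. On a torus, the densities
$\sum_i\Phi_{x+A_i}$ and $\sum_{A\ni x}\Phi_A/|A|$ have the same sum over all
$x$, and both equal $e_{\sigma_x}$ for $x\notin B(\sigma)$. So they have the
same sum over $B(\sigma)$. A configuration on $\Z^d$ with finite $B(\sigma)$ can
be placed on a large torus. By \eqref{site} and~C0, the functions $Z_L^\per$,
$\theta_m$ and $\rho(\sigma)$ are holomorphic.

For $\Lambda$ in $\Z^d$ or $\T_L$ define, by induction on the volume,
\begin{equation}\label{Zdef}
Z_m(\Lambda)=\sum_{\mathbb Y}\theta_m^{|\Lambda|-\sum_{Y\in\mathbb Y}|V(Y)|}
\prod_{Y\in\mathbb Y}W(Y),\qquad
W(Y)=\rho(Y)\prod_{k\in\CS}Z_k(\Int_kY).
\end{equation}
Here $\mathbb Y$ runs over the sets of $m$-contours whose volumes are disjoint
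subsets of $\Lambda$.

\begin{lemma}\label{lem:rep}
Let $\Lambda_m(\omega)=\{x\in\T_L\setminus B(\omega)\colon\omega_x=m\}$. Then
\begin{equation}\label{rep}
Z_L^\per=\sum_\omega\rho(\omega)\prod_{m\in\CS}Z_m(\Lambda_m(\omega)),
\end{equation}
where $\omega$ runs over the configurations on $\T_L$ with no small piece.
\end{lemma}

\begin{proof}
Identify $\CS$ with a set of integers. An $m$-contour $Y$ can be
\emph{inserted} into a configuration $\omega$ if
$V(Y)\subset\Lambda_m(\omega)$. The result is $\sigma=\omega+Y-m$. Its broken
bonds are those of $\omega$ and those of $Y$, so its pieces are those of
$\omega$ together with $\supp Y$. On $C_x$ it agrees with $Y$ if $x\in V(Y)$
and with $\omega$ otherwise. Insertion therefore replaces the factor
$\theta_m^{|V(Y)|}$ in $\prod_xF_x$ by $\rho(Y)\prod_k\theta_k^{|\Int_kY|}$.

Conversely, let $P$ be a small piece of $\sigma$ of least volume. No other
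piece meets $V(P)$. Lift $P$ to $\Z^d$, and give each oriented bond the
increment of $\sigma$ if the bond lies in $P$, and zero otherwise. A plaquette
containing a broken bond of $P$ lies in a bad cube, hence in $P$. So these
numbers sum to zero around every plaquette, and they are the increments of a
function $Y$ on $\Z^d$. Normalize it so that $Y=\sigma$ on the connected set
$P$. Off $P$ it only repeats values taken on $P$. Thus $Y$ is a contour with
support $P$, and it is the only one that agrees with $\sigma$ there. Let $m$ be
its exterior spin and put $\omega=\sigma-Y+m$. The broken bonds of $\omega$ are
those of the other pieces. Hence $\omega=m$ on $V(P)$, $\omega=\sigma$
elsewhere, and $B(\omega)$ avoids $V(P)$. That is, $\sigma$ arises by inserting
$Y$ into $\omega$.

Repeating this, every $\sigma$ arises from a unique $\omega$ without small
pieces by inserting a unique set of contours in order of decreasing volume. By
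Lemma~\ref{lem:nest}, the sets that can be inserted are these: the outermost
contours are $m$-contours with disjoint volumes in $\Lambda_m(\omega)$,
$m\in\CS$; those directly inside $Y$ are $k$-contours with disjoint volumes in
$\Int_kY$, $k\in\CS$; and so on. These are exactly the terms obtained by
iterating \eqref{Zdef} in \eqref{rep}, and the weights agree.
\end{proof}

\subsection{Cluster expansion}
We quote the following result.

\begin{theorem}[Koteck\'y and Preiss \cite{KP2}]\label{thm:KP}
Consider a countable set of polymers with complex weights $\zz$ and a reflexive,
symmetric incompatibility relation $\not\sim$. For a finite set $\mathsf A$ of
polymers let $\ZZ(\mathsf A)$ be the sum of $\prod\zz(\gamma)$ over the pairwise
compatible subsets of $\mathsf A$. Suppose that $f_1,f_2\ge0$ and
$\sum_{\gamma'\not\sim\gamma}|\zz(\gamma')|e^{f_1(\gamma')+f_2(\gamma')}
\le f_1(\gamma)$ for all $\gamma$. Then $\ZZ(\mathsf A)\neq0$ and, with
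logarithms continued from $\zz=0$,
\[
\log\ZZ(\mathsf A)=\sum_{\mathsf C\subset\mathsf A}\zz^{\rm T}(\mathsf C),
\qquad
\zz^{\rm T}(\mathsf C)=\sum_{\mathsf B\subset\mathsf C}
(-1)^{|\mathsf C\setminus\mathsf B|}\log\ZZ(\mathsf B).
\]
Here $\zz^{\rm T}(\mathsf C)=0$ unless $\mathsf C$ is connected under
$\not\sim$. For every $\gamma$, the sum of
$|\zz^{\rm T}(\mathsf C)|\exp\sum_{\gamma'\in\mathsf C}f_2(\gamma')$ over all
$\mathsf C$ containing a polymer incompatible with $\gamma$ is at most
$f_1(\gamma)$.
\end{theorem}

From now on we write
\[
\eta=e^{-\tau/2},\qquad\kappa=\tau/4,\qquad K_0(Y)=e^{-2\tau|Y|/3}.
\]
We fix $\tau_0>24$ so that for $\tau\ge\tau_0$
\begin{gather}
3\eta\le\alpha,\qquad 8ed^2|\CS|\eta\le1,\qquad
(3+200M)\sum_{n\ge3}n\eta^n\le\eta,\label{tau1}\\
\sum_{Y\colon0\in V(Y)}2|V(Y)|\,e^{(1+\tau/2)|Y|}K_0(Y)\le1.\label{tau2}
\end{gather}
This is possible because a site lies in at most $(2d)^{2n}$ connected sets of
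size $n$, so at most $n(2d)^{2n}|\CS|^n$ contours of size $n$ have $0\in V(Y)$.
Note that $\eta<1/200$ and $(|\CS|+3)\eta\le1$.

Let $\hK$ be translation-invariant weights with $|\hK|\le K_0$. Let
$\ZZ_m(\Lambda)$ be the sum of $\prod\hK(Y)$ over all sets of $m$-contours with
disjoint \emph{supports} and with volumes in $\Lambda$.

\begin{lemma}\label{lem:ce}
On $\Z^d$ and on $\T_L$ we have $\ZZ_m(\Lambda)\ne0$ and
\begin{equation}\label{ce}
\log\ZZ_m(\Lambda)=\sum_{A\subset\Lambda}\phi_m(A),\qquad
\sum_{A\ni x}|\phi_m(A)|\,\eta^{-\diam A}\le1,
\end{equation}
where $A$ runs over connected sets of diameter at least $3$. Each $\phi_m(A)$
depends only on the $\hK(Y)$ with $V(Y)\subset A$. It is continuous in them,
and holomorphic where they satisfy $|\hK|<K_0$. Moreover,
\begin{equation}\label{bdry}
\Bigl|\log\ZZ_m(\Lambda)-|\Lambda|\sum_{A\ni0}\frac{\phi_m(A)}{|A|}\Bigr|
\le\eta|\partial\Lambda| .
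\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:KP} with $f_1(Y)=|Y|$ and $f_2(Y)=\tau|Y|/2$. Add each
site $x$ as a polymer of weight zero, with $f_1(x)=1$, incompatible with $Y$
when $x\in V(Y)$. The hypothesis follows from \eqref{tau2}. Let $\phi_m(A)$ be
the sum of $\zz^{\rm T}(\mathsf C)$ over those $\mathsf C$ whose volumes have
union $A$. Such an $A$ is connected and
$\diam A\le\sum_{Y\in\mathsf C}|Y|$, so \eqref{ce} follows. Only sets $A$
meeting both $\Lambda$ and $\partial\Lambda$ contribute to the difference in
\eqref{bdry}, and each contributes at most $|\phi_m(A)|$.
\end{proof}

\section{Pirogov-Sinai analysis}\label{sec4}

A \emph{weight system} is any choice of complex numbers $\theta_m$ and
translation-invariant complex numbers $\rho(Y)$. It defines $Z_m$ and $W$
through \eqref{Zdef}. We call it \emph{admissible} if $\theta>0$ and
$|\rho(Y)|\le(e^{1-\tau}\theta)^{|Y|}$ for all $Y$. By~C2, each $z\in\tO$ gives
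an admissible system.

\subsection{Truncated contour weights}
For an $m$-contour $Y$ define, by induction on $|V(Y)|$,
\begin{equation}\label{Kdef}
K(Y)=\frac{W(Y)}{\theta_m^{|V(Y)|}\ZZ_m(\Int Y)},\qquad
\hK(Y)=K(Y)\min\Bigl\{1,\frac{K_0(Y)}{|K(Y)|}\Bigr\}.
\end{equation}
The denominator involves only the weights $\hK$ of contours of smaller volume,
and it is nonzero by Lemma~\ref{lem:ce}. If $\theta_m=0$ we set $\hK(Y)=0$.
Using the expansion on $\Z^d$, put
\[
c_{m,n}=\sum_{A\ni0,\ \diam A=n}\frac{\phi_m(A)}{|A|},\qquad
\hat s_m=\sum_{n\ge3}c_{m,n},\qquad\hat\zeta_m=\theta_me^{\hat s_m}.
\]
Then $|c_{m,n}|\le\eta^n$ and $|\hat s_m|\le\eta$. We measure the instability
of the phase $m$ by
\[
a_m=\log\bigl(\lambda/|\hat\zeta_m|\bigr)\quad\text{and}\quad
g_m=1-e^{-a_m},\qquad\text{where }\lambda=\max_k|\hat\zeta_k|.
\]
The quantities $\hat\zeta_m$, $\lambda$ and $g_m$ are continuous under pointwise
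convergence of weight systems. Indeed, each $c_{m,n}$ is a continuous function
of finitely many weights where $\theta_m\ne0$, and
$|\hat\zeta_m|\le e^\eta|\theta_m|$.

\subsection{Comparison of true and truncated partition functions}
The next lemma is the core of the proof. It holds on $\Z^d$ and on $\T_L$.

\begin{lemma}\label{lem:key}
Let $\theta_m\ne0$ and $b\ge0$. Suppose that $|K(Y)|\le K_0(Y)e^{b|V(Y)|}$ for
all $m$-contours with $V(Y)\subset\Lambda$. Then the ratio
$U(\Lambda)=Z_m(\Lambda)/(\theta_m^{|\Lambda|}\ZZ_m(\Lambda))$ satisfies
\begin{equation}\label{key}
|U(\Lambda)-U(\Lambda')|\le e^{b|\Lambda|}-e^{b|\Lambda'|}
\qquad\text{for all }\Lambda'\subset\Lambda .
\end{equation}
In particular, $|U(\Lambda)|\le e^{b|\Lambda|}$, and $U(\Lambda)=1$ if $b=0$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{key} and $U(\emptyset)=1$. We use
induction on $N=|\Lambda|$. By the triangle inequality it suffices to treat
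$\Lambda'=\Lambda\setminus\{x\}$.

Sort the terms of $\ZZ_m(\Lambda)$ and of $Z_m(\Lambda)$ by the outermost
contour $Y$ whose volume contains $x$, if there is one. By
Lemma~\ref{lem:nest} and \eqref{Kdef},
\begin{align*}
\ZZ_m(\Lambda)&=\ZZ_m(\Lambda')+\sum_Y\hK(Y)\,\ZZ_m(\Int Y)\,
\ZZ_m(\Lambda\setminus V(Y)),\\
\ZZ_m(\Lambda)U(\Lambda)&=\ZZ_m(\Lambda')U(\Lambda')+\sum_YK(Y)\,\ZZ_m(\Int Y)\,
\ZZ_m(\Lambda\setminus V(Y))\,U(\Lambda\setminus V(Y)),
\end{align*}
where the sums run over $m$-contours with $x\in V(Y)\subset\Lambda$. Volumes
are connected, so the product of the two partition functions under the sums is
$\ZZ_m(\Lambda\setminus\supp Y)$. Subtracting $U(\Lambda')$ times the first
line from the second gives
\begin{equation}\label{diff}
U(\Lambda)-U(\Lambda')=\sum_Y
\frac{\ZZ_m(\Lambda\setminus\supp Y)}{\ZZ_m(\Lambda)}
\Bigl[K(Y)U(\Lambda\setminus V(Y))-\hK(Y)U(\Lambda')\Bigr].
\end{equation}
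By \eqref{ce}, the fraction is at most $e^{|Y|}$ in modulus. Write $V=V(Y)$ and
$v=|V|$. The hypothesis and \eqref{Kdef} give $|K-\hK|\le K_0(e^{bv}-1)$. Since
$\Lambda\setminus V\subset\Lambda'$, the induction hypothesis bounds the bracket
by
\begin{align*}
|K-\hK|\,|U(\Lambda\setminus V)|+|\hK|\,|U(\Lambda\setminus V)-U(\Lambda')|
&\le2K_0\,\bigl(e^{bN}-e^{b(N-v)}\bigr)\\
&\le2vK_0\,\bigl(e^{bN}-e^{b(N-1)}\bigr).
\end{align*}
Summing over $Y$ and using \eqref{tau2} gives \eqref{key}.
\end{proof}

\begin{proposition}\label{prop:main}
For an admissible system and all $\Lambda\subset\Z^d$,
\begin{equation}\label{Zbound}
|Z_m(\Lambda)|\le\lambda^{|\Lambda|}e^{\eta|\partial\Lambda|}.
\end{equation}
If $\theta_m\ne0$, every $m$-contour satisfies
\begin{equation}\label{Kbound}
|K(Y)|<K_0(Y)\exp\Bigl\{\Bigl(a_m-\frac\kappa{\diam Y}\Bigr)|V(Y)|\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
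Suppose \eqref{Zbound} holds for all $m$ and all $|\Lambda|<N$. Let $Y$ be an
$m$-contour with $|V(Y)|\le N$, and let $\theta_m\neq0$. Admissibility, the
bound $\theta\le e^\eta\lambda$ and \eqref{bdry} give
\[
|W(Y)|\le e^{(1-\tau+\eta+|\CS|\eta)|Y|}\lambda^{|V(Y)|},\qquad
\bigl|\theta_m^{|V(Y)|}\ZZ_m(\Int Y)\bigr|\ge
e^{-2\eta|Y|}|\hat\zeta_m|^{|V(Y)|}.
\]
Hence $|K(Y)|\le e^{(2-\tau)|Y|}e^{a_m|V(Y)|}$. This implies \eqref{Kbound},
by \eqref{iso} and $\tau/3-2>\kappa$. For $|\Lambda|=N$ we may now apply
Lemma~\ref{lem:key} with $b=a_m$, and \eqref{bdry} yields \eqref{Zbound}. The
case $\theta_m=0$ of \eqref{Zbound} follows by continuity, if the induction is
run for all admissible systems at once.
\end{proof}

\subsection{Analyticity on discs}
For real $n>0$ put $t_n=1-e^{-\kappa/n}$, so that $g_m\le t_n$ means
$a_m\le\kappa/n$. For $n\ge3$ we have $1/t_n\le1+n/\kappa\le n$.

\begin{corollary}\label{cor:hol}
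Near an admissible system with $g_m\le t_n$, the coefficient $c_{m,n}$ is a
holomorphic function of finitely many of the variables $\theta_k$, $\rho(Y)$.
\end{corollary}

\begin{proof}
By \eqref{Kbound}, $|K(Y)|<K_0(Y)$ for all $m$-contours of diameter at most
$n$. By induction on the volume, $\hK(Y)=K(Y)$ is then a rational function of
the weights, without poles, near the given system. Now use
Lemma~\ref{lem:ce}.
\end{proof}

\begin{lemma}\label{lem:disc}
Consider admissible systems depending holomorphically on $w$, $|w|<1$, with
$|\theta_m(w)-\theta_m(0)|\le|w|\theta(0)/100$ for all $m$.
\begin{enumerate}
\item If $|w|<t\le1$, then
\[
\Bigl|\frac{\lambda(w)}{\lambda(0)}-1\Bigr|\le\frac t{50},\qquad
|g_m(w)-g_m(0)|\le\frac{\max\{g_m(0),t\}}{25}.
\]
\item If $g_m(0)\le0.9\,t_n$, then $c_{m,n}$ is holomorphic in $|w|<t_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) for $t=t_n$ implies part (2) for that $n$, by
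Corollary~\ref{cor:hol}. We prove (1) by induction on the number of integers
$n\ge1$ with $t_n>t$. For these $n$ we may therefore assume (2).

Let $|w|<t$ and $u=\max\{g_m(0),t\}$. We claim that for all $n\ge3$
\[
|c_{m,n}(w)-c_{m,n}(0)|\le3\eta^nu/t_n .
\]
If $t_n>t$ and $g_m(0)\le0.9\,t_n$, this follows from (2) and the Schwarz
lemma. Otherwise $u\ge0.9\,t_n$, and it follows from $|c_{m,n}|\le\eta^n$.
Summing over $n$ and using \eqref{tau1}, we get
$|\hat s_m(w)-\hat s_m(0)|\le\eta u$. Therefore
\[
|\hat\zeta_m(w)-\hat\zeta_m(0)|\le e^\eta\theta(0)(t/100+\eta u)
\le\lambda(0)u/50 .
\]
It follows that $|\hat\zeta_m(w)|/\lambda(0)\le1-g_m(0)+u/50\le1+t/50$ for every
$m$, and that $|\hat\zeta_m(w)|/\lambda(0)\ge1-t/50$ when $g_m(0)=0$. This is
the bound on $\lambda$. Finally,
$|g_m(w)-g_m(0)|\le|1-\lambda(w)/\lambda(0)|+u/50\le u/25$.
\end{proof}

We return to the spin model. Define the $1$-Lipschitz function
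\[
r(z)=\min\bigl\{1/(200M),\ \dist(z,\C\setminus\tO)\bigr\}.
\]
Let $T$ be the maximum of $\theta$ on a segment of length less than $r(z)$
starting at $z$. By~C1, $T\le\theta(z)+Mr(z)T$, so $T\le2\theta(z)$. By~C1
again, Lemma~\ref{lem:disc} applies to the systems at the points $z+r(z)w$. We
refer to this as Lemma~\ref{lem:disc} \emph{centered at $z$}.

\begin{corollary}\label{cor:der}
If $g_m(z)\le0.9\,t_n$, then $c_{m,n}$ is holomorphic near $z$, and
\begin{equation}\label{cder}
|\partial_z^\ell c_{m,n}(z)|\le\ell!\,\eta^n(n/r(z))^\ell\quad(\ell\ge0),
\qquad|\partial_zc_{m,n}(z)|\le200Mn\eta^n .
\end{equation}
\end{corollary}

\begin{proof}
The first bound is Cauchy's estimate in Lemma~\ref{lem:disc}(2), centered at
$z$. For the second, which is uniform up to the boundary of $\tO$, replace each
weight $F=\theta_k$ or $F=\rho(Y)$ by its tangent $F(z)+wF'(z)/(200M)$. For
$|w|<1$ these systems satisfy $\theta(w)\ge0.995\,\theta(z)$ and
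$|\rho(Y)|\le(1.005\,e^{-\tau}\theta(z))^{|Y|}$, by C1 and C2. So
Lemma~\ref{lem:disc} applies to them, and the $w$-derivative of $c_{m,n}$ at $0$
is at most $n\eta^n$ in modulus. By Corollary~\ref{cor:hol} and the chain rule,
this derivative equals $\partial_zc_{m,n}(z)/(200M)$.
\end{proof}

\subsection{Torus partition functions}
From here on, ``$L$ large'' means $L\ge L_0(d,M,\tau,\epsilon)$. Define
\begin{equation}\label{zetaL}
s_m^{(L)}=\sum_{n\le L/3}c_{m,n},\qquad\zeta_m^{(L)}=\theta_me^{s_m^{(L)}} .
\end{equation}

\begin{proposition}\label{prop:torus}
For $L$ large and $z\in\tO$, each of the following has modulus at most
$3\lambda^{L^d}e^{-\tau L/10}$:
\begin{enumerate}
\item $Z_m(\T_L)-[\zeta_m^{(L)}]^{L^d}$, if $a_m\le2\kappa/L$;
\item $Z_m(\T_L)$, if $a_m\ge\tau/(10L)$;
\item $Z_L^\per-\sum_{m\in\CS}Z_m(\T_L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L$ so large that $2L^d\eta^{L/3}\le1$. For $\diam A\le L/3$, the value
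$\phi_m(A)$ is the same on $\T_L$ as on $\Z^d$. So \eqref{ce} and \eqref{bdry}
give, for $\Lambda\subset\T_L$,
\begin{equation}\label{torus1}
|s_m^{(L)}-\hat s_m|\le\eta^{L/3},\qquad
\bigl|\log\ZZ_m(\Lambda)-s_m^{(L)}|\Lambda|\bigr|
\le\eta|\partial\Lambda|+\eta^{L/3}|\Lambda| .
\end{equation}
Contours on $\T_L$ have diameter less than $L/2$. By \eqref{Kbound},
Lemma~\ref{lem:key} therefore applies with $b=\max\{a_m-2\kappa/L,0\}$, and
\begin{equation}\label{torus2}
|Z_m(\Lambda)|\le\lambda^{|\Lambda|}
\exp\bigl\{\bigl(2\eta^{L/3}-\min\{a_m,2\kappa/L\}\bigr)|\Lambda|
+\eta|\partial\Lambda|\bigr\}.
\end{equation}
As before, the case $\theta_m=0$ follows by continuity. Since $d\ge2$ and
$\partial\T_L=\emptyset$, this proves (2). In case (1) we have $b=0$, so
$Z_m(\T_L)=\theta_m^{L^d}\ZZ_m(\T_L)$. By \eqref{torus1}, the difference in (1)
is then at most $4L^d\eta^{L/3}\lambda^{L^d}$, and $\eta^{L/3}=e^{-\tau L/6}$.

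The difference in (3) is the sum in \eqref{rep} over non-constant $\omega$. We
have $\partial\Lambda_m(\omega)\subset B(\omega)$. By C2 and \eqref{torus2},
each term is at most $e\,\lambda^{L^d}e^{(1-\tau)|B(\omega)|}$ in modulus. A
non-constant $\omega$ is determined by its pieces and the spins on them, and
each piece is a connected set of at least $L/2$ sites. Summing over such sets
$P$ and using \eqref{tau1},
\[
\sum_\omega e^{(1-\tau)|B(\omega)|}\le
\exp\Bigl\{\sum_P\bigl(|\CS|e^{1-\tau}\bigr)^{|P|}\Bigr\}-1
\le\exp\{L^d\eta^{L/2}\}-1\le2L^d\eta^{L/2}.\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{sec5}

The function $\hat\zeta_m$ need not be smooth, because $c_{m,n}$ feels the cap
where $g_m>t_n$. We switch $c_{m,n}$ off before this happens. Fix a smooth
$\psi\colon\C\to[0,1]$ with $\psi(w)=1$ for $|w|\le1/4$ and $\psi(w)=0$ for
$|w|\ge1/2$. For $z,z'\in\tO$, integrating with respect to area, put
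\[
h_n(z,z')=\psi\Bigl(\frac{z-z'}{t_nr(z')}\Bigr),\qquad
\chi_{m,n}(z)=\frac{\int_{\{g_m\le t_n/2\}}h_n(z,z')\,dz'}
{\int_{\tO}h_n(z,z')\,dz'} .
\]
Define
\[
s_m=\sum_{n\ge3}\chi_{m,n}c_{m,n},\qquad\zeta_m=\theta_me^{s_m}.
\]
All our constructions respect $\mathfrak G$, so $\zeta_m$ and $\zeta_m^{(L)}$
depend only on the orbit of $m$.

\begin{lemma}\label{lem:smooth}
\textup{(1)} $\chi_{m,n}=1$ wherever $g_m\le0.46\,t_n$.

\textup{(2)} The function $\chi_{m,n}c_{m,n}$ is smooth. Its derivatives of
order $\ell$ are bounded by $D_\ell\,\eta^n(n/r(z))^\ell$, where $D_\ell$
depends only on $\ell$.

\textup{(3)} We have $\zeta=\lambda$ and
$0.99\,g_m\le1-|\zeta_m|/\zeta\le1.01\,g_m$.
\end{lemma}

\begin{proof}
Suppose $h_n(z,z')\ne0$. Lemma~\ref{lem:disc}(1), centered at $z'$, gives
\[
|g_m(z)-g_m(z')|\le\max\{g_m(z'),t_n\}/25 .
\]
Thus $g_m(z')>t_n/2$ implies $g_m(z)>0.46\,t_n$, which proves (1). Likewise
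$g_m(z')\le t_n/2$ implies $g_m(z)\le0.54\,t_n$, so $\chi_{m,n}=0$ on the open
set $\{g_m>0.54\,t_n\}$.

Since $r$ is $1$-Lipschitz, $h_n(z,z')\ne0$ forces $r(z')\ge2r(z)/3$ and
$|z-z'|\le t_nr(z)$, while $h_n(z,z')=1$ for $|z-z'|\le t_nr(z)/5$. So the
derivatives of order $\ell$ of both integrals are $O((t_nr(z))^{2-\ell})$, and
the denominator is at least $\pi(t_nr(z)/5)^2$. Hence the derivatives of order
$\ell$ of $\chi_{m,n}$ are $O((n/r(z))^\ell)$. Together with \eqref{cder} on
the open set $\{g_m<0.9\,t_n\}$, this proves (2).

By (1) and \eqref{tau1},
\[
|s_m-\hat s_m|\le\sum_{n\ge3\colon g_m>0.46t_n}\eta^n
\le3g_m\sum_{n\ge3}n\eta^n\le\eta g_m .
\]
So $|\zeta_m|/\lambda$ differs from $1-g_m$ by at most $2\eta g_m\le g_m/100$.
Since $\min_mg_m=0$, part (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) holds because $|s_m|\le\sum_{n\ge3}\eta^n\le\eta$. By
Lemma~\ref{lem:smooth}(2), the series for $s_m$ converges locally uniformly
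with all its derivatives, so $\zeta_m$ is $C^\infty$.

Let $z\in\sS_m$. Then $g_m(z)=0$ by Lemma~\ref{lem:smooth}(3), so each
$\chi_{m,n}$ equals $1$ in some neighborhood of $z$. Differentiating term by
term and using Corollary~\ref{cor:der} and \eqref{tau1}, we find
$\partial_{\bar z}s_m(z)=0$ and $|\partial_zs_m(z)|\le\eta$. The first of these
completes (2). The second says that $\partial_z\zeta_m/\zeta_m$ is within $\eta$
of $v_m$. Moreover,
\begin{equation}\label{almost}
|\zeta_m|\ge e^{-\eta}\zeta\quad\text{implies}\quad
|\theta_m|\ge e^{-3\eta}\theta\ge e^{-\alpha}\theta,
\end{equation}
so $z\in\sL_\alpha(m)$. Now (3) follows from C3. By C4, each point in (4) is at
distance at least $\alpha-2\eta>0$ from the convex hull of the others, which
proves (4).
\end{proof}

On $\OO$ we have $r\ge r_0:=\min\{\epsilon,1/(200M)\}$. By
Lemma~\ref{lem:smooth}(3), for $z\in\OO$,
\begin{equation}\label{gaps}
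z\in\sS_{\kappa/L}(m)\ \Rightarrow\ g_m(z)\le t_L/0.99,\qquad
z\notin\sS_{\kappa/(2L)}(m)\ \Rightarrow\ g_m(z)\ge t_{2L}/1.01 .
\end{equation}
We will use repeatedly that $t_n\sim\kappa/n$ as $n\to\infty$.

\begin{proof}[Proof of Theorem B\textup{(1--3)}]
Part (1) was noted after \eqref{site}. Take $\zeta_m^{(L)}$ from \eqref{zetaL}
and let $L$ be large. On $\sS_{\kappa/L}(m)$ we have $g_m\le0.4\,t_{L/3}$ by
\eqref{gaps}. So for all $n\le L/3$ we have $\chi_{m,n}=1$ there, and
Corollary~\ref{cor:der} applies. Hence $\zeta_m^{(L)}$ is analytic and nonzero,
and
\[
\log\bigl(\zeta_m^{(L)}/\zeta_m\bigr)=-\sum_{n>L/3}\chi_{m,n}c_{m,n}.
\]
By Lemma~\ref{lem:smooth}(2), this sum and its first derivatives are
$O(Le^{-\tau L/6})$. This proves (2).

The second bound in \eqref{cder} gives $|\partial_zs_m^{(L)}|\le\eta$, and
\eqref{almost} applies once $\kappa/L\le\eta$. The lower bound in (3) thus
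follows from C3.

For the upper bound, fix $z\in\sS_{\kappa/L}(m)$ and $\ell\ge1$. Let $p(\xi)$
be the Taylor polynomial of degree $\ell$ of
$s_m^{(L)}(z+\xi)-s_m^{(L)}(z)$. By \eqref{cder} and $n^j\le j!\,e^n$, its
$j$-th coefficient is at most $r_0^{-j}\sum_{n\ge3}n^j\eta^n\le j!\,r_0^{-j}$
in modulus. On the disc $|\xi|\le r_0/(2\ell)$ we therefore have $|p(\xi)|\le1$.
On the same disc $|\theta_m(z+\xi)|\le|\theta_m(z)|+\theta(z)/100
\le2|\theta_m(z)|$, by \eqref{almost}. Cauchy's estimate for
$\theta_m(z+\xi)e^{p(\xi)}/\theta_m(z)$ gives
\[
\bigl|\partial_z^\ell\zeta_m^{(L)}(z)/\zeta_m^{(L)}(z)\bigr|
\le2e\,\ell!\,(2\ell/r_0)^\ell\le(\ell!)^2(4e^2/r_0)^\ell .
\]
So we may take $M_0=4e^2/r_0$.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(4)}]
Let $z_0\in\sU_{\kappa/L}(\QQ)$, and let $\QQ'\subset\CS$ be the union of the
orbits in $\QQ$. Apply Lemma~\ref{lem:disc}(1), centered at $z_0$, with
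$t=2/(r_0L^d)$. Since $d\ge2$, we have $t\le t_{2L}/1.01$ for $L$ large. In
view of \eqref{gaps}, on the disc $|z-z_0|\le L^{-d}$ and for $L$ large,
\[
g_m\le\frac{1.04}{0.99}\,t_L\le0.4\,t_{L/3}\quad(m\in\QQ'),\qquad
a_m\ge g_m\ge\frac{0.96}{1.01}\,t_{2L}\ge\frac\tau{10L}\quad(m\notin\QQ'),
\]
and $\lambda(z)^{L^d}\le e^{1/(25r_0)}\zeta(z_0)^{L^d}$. For $m\in\QQ'$ the
first bound shows that $a_m\le2\kappa/L$ and that \eqref{zetaL} is holomorphic
near the disc. So $\varXi_{\QQ,L}$ is holomorphic near the disc as well. Write
\[
\varXi_{\QQ,L}=\Bigl(Z_L^\per-\sum_{m\in\CS}Z_m(\T_L)\Bigr)
+\sum_{m\in\QQ'}\Bigl(Z_m(\T_L)-[\zeta_m^{(L)}]^{L^d}\Bigr)
+\sum_{m\notin\QQ'}Z_m(\T_L).
\]
Proposition~\ref{prop:torus} bounds each of these $|\CS|+1$ terms. Thus on the
disc, for $L$ large,
\[
|\varXi_{\QQ,L}|\le6|\CS|\,e^{1/(25r_0)}\zeta(z_0)^{L^d}e^{-\tau L/10}
\le|\CS|\,\zeta(z_0)^{L^d}e^{-\tau L/16}.
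\]
Since $|\CS|=\sum_{m\in\RR}q_m$, Cauchy's estimate completes the proof.
\end{proof}

\end{document}
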